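\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tO}{\mathtt 0}
\newcommand{\tL}{\mathtt 1}
\newcommand{\bt}{\mathbf t}

\title{Gaps in the Thue--Morse word: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiegelhofer proved that the gaps between consecutive occurrences of a factor $w$ of the Thue--Morse word form a morphic sequence, which is not automatic in any base if $\lvert w\rvert\ge2$.
We give a short, elementary proof that treats all factors and all bases at once.
Every prefix of the gap sequence reappears at two positions whose greatest common divisor is at most $2\lvert w\rvert$, and an automatic sequence with this property has to be periodic.
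\end{abstract}

\section{Introduction and main result}
A sequence is \emph{$k$-automatic}, where $k\ge2$, if a finite automaton computes its $n$th term from the base-$k$ digits of $n$, and \emph{automatic} if this is the case for some $k$.
It is \emph{morphic} if it is the image, under a letter-to-letter map, of a fixed point obtained by iterating a substitution on a finite alphabet.
We refer to Allouche and Shallit~\cite{AS} for these notions.
The standard example of both is the Thue--Morse word
\[
\bt=\bt_0\bt_1\bt_2\cdots=\mathtt{0110100110010110}\cdots,
\]
which is fixed by $\tau:\tO\mapsto\tO\tL,\ \tL\mapsto\tL\tO$.

Let $w$ be a factor of $\bt$, and let $p_0<p_1<\cdots$ be the positions where an occurrence of $w$ begins.
The \emph{gap sequence} of $w$ is $C=(p_{n+1}-p_n)_{n\ge0}$.
For example, $\tO\tL$ occurs at $0,3,6,10,12,\ldots$, and its gap sequence is
\[
\mathtt{334233243342433}\cdots.
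\]
Shallit asked for a proof that this sequence is not automatic.
Spiegelhofer~\cite{Sp} answered the question with the following theorem, of which we give a new proof.

\begin{theorem}[Spiegelhofer]\label{thm_main}
For every factor $w$ of $\bt$ with $\lvert w\rvert\ge2$, the gap sequence of $w$ is morphic, and it is not $k$-automatic for any $k\ge2$.
\end{theorem}

The original proof starts with $w=\tO\tL$.
Using exponential sums over integers with missing digits, it shows that each prefix of the gap sequence occurs in every residue class.
Automaticity then contradicts the squarefreeness of the ternary Thue--Morse word.
The other factors are reduced to this one by a case analysis based on overlap-freeness.
Later, Krawczyk and M\"ullner~\cite{KM} characterised, with the help of dynamical methods, the automatic sequences among the uniformly recurrent morphic ones.
They recover the case $w=\tO\tL$ from this general theorem by a matrix computation.
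An earlier result of the same kind, concerning the sequence of run lengths of $\bt$, is due to Allouche, Allouche, and Shallit~\cite{AAS}.
Further methods are surveyed in~\cite{ASY}.

We keep Spiegelhofer's idea of confronting the $k$-kernel with the residue classes in which a prefix occurs.
The simplification comes from two observations.
First, it is enough to know \emph{two} occurrences of each prefix, provided that their positions $P$ and $Q$ have bounded greatest common divisor.
Second, such positions are supplied by the occurrences of $\tO\tL$ at $6$ and $10$ in $\bt$, whatever $w$ is: a reflection argument gives $0<\lvert3Q-5P\rvert\le2\lvert w\rvert$.
The only result that we use without proof is the easy half of the kernel characterisation of automaticity~\cite[Theorem~6.6.2]{AS}.

\begin{theoremA}
If $(z_n)_{n\ge0}$ is $k$-automatic, then its $k$-kernel
\[
\bigl\{(z_{a+k^en})_{n\ge0}:e\ge0,\ 0\le a<k^e\bigr\}
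\]
is finite.
\end{theoremA}

\noindent\textbf{Plan of the paper.}
Section~\ref{sec_proof} contains the complete proof of Theorem~\ref{thm_main}.
In Section~\ref{sec_count}, which is independent of it, we note that the second theorem of~\cite{Sp}, on the discrepancy of $\tO\tL$-blocks, has a short proof too.

\section{Proving that gap sequences are morphic, but not automatic}\label{sec_proof}
Fix a factor $w$ with $\lvert w\rvert\ge2$.
The symbols $x,y$ stand for letters in $\{\tO,\tL\}$, and $\bar x$ is the complement of $x$, so that $\tau(x)=x\bar x$.
Let $j_0$ be minimal such that $w$ occurs in $\tau^{j_0}(\tO)$ or in $\tau^{j_0}(\tL)$.
Since $\lvert w\rvert\ge2$, we have $j_0\ge1$.
For an even integer $j>j_0$, we consider the blocks
\[
A_{\tO}=\tau^j(\tO)\quad\mbox{and}\quad A_{\tL}=\tau^j(\tL)
\]
of length $2^j$.
We have $\bt=A_{\bt_0}A_{\bt_1}A_{\bt_2}\cdots$.
Each block contains both $\tau^{j_0}(\tO)$ and $\tau^{j_0}(\tL)$, and therefore contains $w$.
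Moreover, $\tau^2(x)=x\bar x\bar xx$ shows by induction that $A_{\tO}$ and $A_{\tL}$ are complementary palindromes, and that $A_x$ begins and ends with $x$.

\subsection{An auxiliary sequence of pairs}
For each occurrence of $w$ in $A_xA_y$ that begins in the first half, write down the distance to the next occurrence.
Going from left to right, we obtain a nonempty word $h(xy)$ of positive integers.
Since $A_y$ contains $w$, the next occurrence always lies within $A_xA_y$, no matter which letters are appended.
Consequently,
\begin{equation}\label{eqn_decomposition}
C=h(\bt_0\bt_1)\,h(\bt_1\bt_2)\,h(\bt_2\bt_3)\cdots.
\end{equation}
Both parts of the theorem will be read off from this identity.

\begin{lemma}\label{lem_morphic}
The sequence $C$ is morphic.
\end{lemma}
\begin{proof}
Regard the four pairs $xy$ as letters.
The sequence $T=(\bt_n\bt_{n+1})_{n\ge0}$ is fixed by the usual two-block substitution $\theta:(xy)\mapsto(x\bar x)(\bar xy)$, and $C=h(T)$.
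Such an image is well known to be morphic~\cite[Corollary~7.7.5]{AS}; we recall the standard construction.

For each pair $a$, let $g(a)=(a,1)(a,2)\cdots(a,\lvert h(a)\rvert)$, a word of new letters.
Choose $e$ such that $2^e\ge2\lvert h(a)\rvert$ for all $a$.
Split $g(\theta^e(a))$ into $\lvert h(a)\rvert$ pieces of length at least $2$, and let $\psi(a,i)$ be the $i$th piece.
Then $\psi\circ g=g\circ\theta^e$.
Hence $g(T)$ is fixed by $\psi$, and is obtained by iterating $\psi$ on its first letter.
Mapping $(a,i)$ to the $i$th letter of $h(a)$ turns $g(T)$ into $C$.
\end{proof}

\subsection{Prefixes of $C$ reappearing at almost coprime positions}
The central step is the following proposition.

\begin{proposition}\label{prp_positions}
Every prefix of $C$ occurs in $C$ at two positions $P,Q\ge1$ such that
\begin{equation}\label{eqn_PQ}
0<\lvert3Q-5P\rvert\le2\lvert w\rvert
\end{equation}
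and
\begin{equation}\label{eqn_sums}
\frac{C_0+\cdots+C_{P-1}}{C_0+\cdots+C_{Q-1}}=\frac35.
\end{equation}
\end{proposition}

The length of $h(\tO\tL)$ is the number of occurrences of $w$ in $\bt$ beginning before position $2^j$.
We may therefore take $j$ so large that $h(\tO\tL)$ starts with the given prefix.
The first eleven pairs $\bt_n\bt_{n+1}$ are
\[
\underline{\tO\tL},\ \tL\tL,\ \tL\tO,\ \tO\tL,\ \tL\tO,\ \tO\tO,\
\underline{\tO\tL},\ \tL\tL,\ \tL\tO,\ \tO\tO,\ \underline{\tO\tL},
\]
where we have underlined those with $n=0,6,10$.
Set
\[
\alpha=\lvert h(\tO\tL)\rvert+\lvert h(\tL\tO)\rvert
\quad\mbox{and}\quad
\beta=\lvert h(\tO\tO)\rvert+\lvert h(\tL\tL)\rvert.
\]
By~\eqref{eqn_decomposition}, the prefix $h(\tO\tL)$ of $C$ reappears at the positions
\[
P=2\alpha+\beta\quad\mbox{and}\quad Q=3\alpha+2\beta.
\]
Here $p_0$, $p_P$, and $p_Q$ are the first occurrences of $w$ in the copies of $A_{\tO}$ beginning at $0$, $6\cdot2^j$, and $10\cdot2^j$ respectively.
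Thus $p_P-p_0=6\cdot2^j$ and $p_Q-p_0=10\cdot2^j$, which gives~\eqref{eqn_sums}.

We say that an occurrence of $w$ in a word of even length \emph{crosses the middle} if it is contained in neither half.
Let $s(xy)$ be the number of such occurrences in $A_xA_y$; clearly $0\le s(xy)<\lvert w\rvert$.
The difference $\lvert h(xy)\rvert-s(xy)$ counts the occurrences inside $A_x$, and so does not depend on $y$.
It follows that
\[
3Q-5P=\beta-\alpha
=\bigl(s(\tO\tO)+s(\tL\tL)\bigr)-\bigl(s(\tO\tL)+s(\tL\tO)\bigr).
\]
The next lemma therefore yields~\eqref{eqn_PQ}, and completes the proof of Proposition~\ref{prp_positions}.

\begin{lemma}\label{lem_reflection}
Exactly one of $s(\tO\tO)+s(\tL\tL)$ and $s(\tO\tL)+s(\tL\tO)$ is nonzero.
\end{lemma}
\begin{proof}
\textbf{At least one.}
By the minimality of $j_0$, the word $w$ crosses the middle of $\tau^{j_0}(x)=\tau^{j_0-1}(x\bar x)$ for some $x$.
If $w$ crosses the middle of $\tau^i(xy)$, it also crosses the middle of
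$\tau^{i+1}(\bar xy)=\tau^i(\bar x\,xy\,\bar y)$.
By induction on $i$, it crosses the middle of one of the words $A_xA_y$.

\smallskip\noindent\textbf{At most one.}
We call the place between two adjacent letters a \emph{cut}, and we call it a \emph{change} if these letters differ.
Number the cuts of $A_xA_y$ by their signed distance $d$ from the middle.
Cut $0$ is a change if and only if $x\ne y$.
Since the two blocks are complementary palindromes, and $A_{\tO}$ is a prefix of $\bt$, the other cuts obey a rule that involves neither $x$, nor $y$, nor the sign of $d$:
\begin{equation}\label{eqn_reflection}
\mbox{cut $d\ne0$ is a change}\quad\Longleftrightarrow\quad
\bt_{\lvert d\rvert-1}\ne\bt_{\lvert d\rvert}.
\end{equation}
Suppose that $w$ occurs in $A_xA_x$ with its $i$th cut in the middle, and in $A_yA_{\bar y}$ with its $i'$th cut in the middle.
Then the $i'$th cut of $w$ is a change and the $i$th is not; in particular, $d=i'-i\ne0$.
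The first occurrence shows that cut $d$ of $A_xA_x$ is a change, while the second shows that cut $-d$ of $A_yA_{\bar y}$ is not.
This contradicts~\eqref{eqn_reflection}.
\end{proof}

\begin{remark}
For $w=\tO\tL$ and $j=2$ we have $h(\tO\tL)=\mathtt{33}$, $h(\tL\tO)=\mathtt2$, and $h(\tO\tO)=h(\tL\tL)=\mathtt4$.
In this case $C=\mathtt{33423324}\,\vert\,\mathtt{33424}\,\vert\,\mathtt{33}\cdots$, with $P=8$, $Q=13$, and $3Q-5P=-1$.

The signs in $\beta-\alpha$ form an eigenvector of the incidence matrix of $\theta$, for the eigenvalue $-1$.
This matrix is discussed by Berth\'e and Cecchi Bernales~\cite{BC}, who prove the related fact that $\bt$ is unbalanced on every factor of length at least~$2$.
\end{remark}

\subsection{Non-automaticity of $C$}
It remains to prove a general lemma.
For uniformly recurrent sequences, it could be deduced from the description of the eigenvalues of automatic systems by Dekking~\cite{De} and by M\"ullner and Yassawi~\cite{MY}.
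The pigeonhole principle is sufficient, however.

\begin{lemma}\label{lem_gcd}
Let $z=(z_n)_{n\ge0}$ be $k$-automatic, and let $M\ge1$ be an integer.
Assume that every prefix of $z$ occurs at two positions $P,Q\ge1$ satisfying $\gcd(P,Q)\le M$.
Then $z$ is purely periodic.
\end{lemma}
\begin{proof}
Let $K$ be the size of the $k$-kernel, and let $m\ge K^M+M$ be a power of~$k$.
The sequences $Z_a=(z_{a+mn})_{n\ge0}$, where $0\le a<m$, belong to the kernel.
Hence two of the tuples
\[
(Z_a,Z_{a+1},\ldots,Z_{a+M-1}),\qquad 0\le a\le K^M,
\]
coincide, say those starting at $a$ and at $a+r$, where $r\ge1$.
This means that the set
\[
E=\{n\bmod m:n\ge0,\ z_n\ne z_{n+r}\}\subseteq\mathbb Z/m\mathbb Z
\]
contains none of the $M$ consecutive classes $a,\ldots,a+M-1$.

For each class in $E$, select a representative $n$ such that $z_n\ne z_{n+r}$.
Take a prefix of $z$ covering all of the corresponding indices $n+r$, and let $P,Q$ be the positions given by the hypothesis.
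Each selected $n$ satisfies $z_{P+n}\ne z_{P+n+r}$, so $E+P\subseteq E$, and $E+P=E$ because $E$ is finite.
Likewise $E+Q=E$.
Therefore $E$ is invariant under translation by $\gcd(P,Q)$.
Starting from an element of $E$ and moving in steps of this size, we could not jump over $M$ consecutive classes.
Thus $E$ is empty, and $z$ has period $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_morphic}, the sequence $C$ is morphic.
Suppose that it is $k$-automatic.
The positions in Proposition~\ref{prp_positions} satisfy $\gcd(P,Q)\le2\lvert w\rvert$ by~\eqref{eqn_PQ}, so Lemma~\ref{lem_gcd} shows that $C$ has a period $r$.

Apply the proposition to the prefix of length $r$.
Since this prefix occurs at $P$ and at $Q$, both numbers are periods of $C$ too.
Summing the first $PQ$ terms in two ways, we obtain
\[
Q\,(C_0+\cdots+C_{P-1})=P\,(C_0+\cdots+C_{Q-1}).
\]
By~\eqref{eqn_sums} this says that $3Q=5P$, which contradicts~\eqref{eqn_PQ}.
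\end{proof}

\section{Counting $\tO\tL$-blocks}\label{sec_count}
The second theorem of~\cite{Sp} concerns the discrepancy
\[
D_N=\#\{0\le n<N:\bt_n\bt_{n+1}=\tO\tL\}-N/3.
\]
It states that $D_N$ is the output sum of a base-$2$ transducer, that $D_N=O(\log N)$, and that the set of values of $D_N$ is $\frac13\mathbb Z$.
All three statements follow from an explicit formula.

\begin{proposition}\label{prp_formula}
Let $N=\sum_i\varepsilon_i2^i$, where $\varepsilon_i\in\{0,1\}$, and set $S(N)=\sum_i(-1)^i\varepsilon_i$.
Then
\[
D_N=\frac{S(N)}6+\frac{\bt_N}2.
\]
\end{proposition}
\begin{proof}
Let $R(N)$ be the number of $n\in\{1,\ldots,N\}$ such that $\bt_{n-1}\ne\bt_n$.
(This is the sequence \texttt{A050292} in~\cite{OEIS}, and the two formulas for it below are not new.)
Every odd $n$ is counted, and an even $n$ is counted if and only if $n/2$ is not.
Hence $R(N)=N-R(\lfloor N/2\rfloor)$.
As $S(N)=\varepsilon_0-S(\lfloor N/2\rfloor)$, induction gives $R(N)=(2N+S(N))/3$.
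The blocks $\tO\tL$ and $\tL\tO$ alternate in $\bt_0\cdots\bt_N$, starting with $\tO\tL$, so the former occurs $(R(N)+\bt_N)/2$ times.
\end{proof}

Recall that $\bt_N$ is the parity of $\sum_i\varepsilon_i$.
Consider the transducer with states $(a,b)\in(\mathbb Z/2\mathbb Z)^2$ which, on reading the digit $\varepsilon$ in state $(a,b)$, outputs
$\varepsilon\bigl((-1)^a/6+(-1)^b/2\bigr)$
and moves to $(a+1,b+\varepsilon)$.
If we start in $(0,0)$ and read $\varepsilon_0,\varepsilon_1,\ldots$, the output sum is $D_N$ by Proposition~\ref{prp_formula}.
(In order to read from the most significant digit, pad the expansion to even length and start in $(1,0)$.)
In particular, $D_N=O(\log N)$.
Finally, $D_N\in\frac13\mathbb Z$ by definition, and for $\ell\ge0$ and $N=\sum_{0\le i<2\ell}4^i$ we have $D_N=\ell/3$ and $D_{2N}=-\ell/3$.

\end{document}
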